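\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,mathrsfs,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sW}{\mathscr W}
\newcommand{\sC}{\mathscr C}
\newcommand{\sM}{\mathscr M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hol}{\mathrm H^{\frac{4-d}{8}^{-},\,
  \left(\frac{4-d}{2}\wedge1\right)^{-}}(\T\times\Rd;\R)}

\title[A short proof for BTBM SIEs]{Brownian-time Brownian motion SIEs on
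$\Rp\times\Rd$: a short proof of existence and regularity for direct and
lattice-limit solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allouba proved two theorems on the stochastic integral equation whose kernel
is the density of Brownian-time Brownian motion and whose driving noise is
space-time white, in dimensions $d=1,2,3$. A Lipschitz coefficient gives a
pathwise unique strong solution, and a continuous coefficient of linear growth
gives a lattice-limit solution. Both solutions are locally H\"older continuous
with all exponents below $\frac{4-d}{8}$ in time and below
$\frac{4-d}{2}\wedge1$ in space. We give a short, self-contained proof of both
theorems. The kernel is an average of heat kernels over a random clock, and
Minkowski's inequality reduces every kernel estimate to one elementary
integral against the clock density. The argument is the same on $\Rd$ and on
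every lattice. It dispenses with the Mittag-Leffler functions of later proofs,
and with the lattice asymptotics and the K-martingale problem of the original
one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Motivation and the first main theorem}
Run a $d$-dimensional Brownian motion $X$ on the clock $|B_t|$, where $B$ is an
independent one-dimensional Brownian motion and both start at the origin. The
result is the Brownian-time Brownian motion (BTBM) of Allouba and Zheng
\cite{AZ}. Its density is the mixture
\begin{equation}\label{kernel}
\K_t(x)=\int_0^\infty q_r(x)f_t(r)\,dr,\qquad
f_t(r)=\sqrt{\frac{2}{\pi t}}\;e^{-r^2/2t},\qquad t>0,
\end{equation}
where $q_r$ is the density of $X_r$ and $f_t$ is that of $|B_t|$. In
\cite{A06,A13} Allouba studied the stochastic integral equation (SIE)
\begin{equation}\label{sie}
U(t,x)=u(t,x)+\int_0^t\!\int_{\Rd}\K_{t-s}(x-y)\,a(U(s,y))\,\sW(ds\times dy).
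\end{equation}
Here $\sW$ is space-time white noise, the integral is Walsh's \cite{W}, and
\begin{equation}\label{det}
u(t,x)=\E\,u_0\bigl(x+X(|B_t|)\bigr).
\end{equation}
Unlike the stochastic heat equation, \eqref{sie} has function-valued solutions
up to dimension three. We consider it under the conditions\footnote{In
\cite{A13} the second derivatives of $u_0$ are also assumed H\"older
continuous. We will not need this.}
\begin{equation}\label{nlip}\tag{NLip}
\begin{cases}
a:\R\to\R\text{ is continuous and }|a(v)|\le A(1+|v|)\text{ for some }A>0,\\
u_0\in\mathrm C_b^2(\Rd;\R)\text{ is nonrandom},
\end{cases}
\end{equation}
and under the stronger conditions
\begin{equation}\label{lip}\tag{Lip}
\text{\eqref{nlip} holds and $a$ is Lipschitz.}
\end{equation}

Throughout, $\T=[0,T]$ with $T>0$ arbitrary, and filtrations satisfy the usual
conditions. A \emph{solution} is a predictable field that is
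$L^2(\Omega)$-bounded on every $\T\times\Rd$ and satisfies \eqref{sie} almost
surely at each $(t,x)$. This is the class in which \cite{A13} proves
uniqueness. We write $g\in\mathrm H^{\gamma_t^-,\gamma_s^-}(\T\times\Rd;\R)$
if, for all $0<\gamma<\gamma_t$ and $0<\gamma'<\gamma_s$, a bound
\begin{equation}\label{holder}
|g(t,x)-g(t',x')|\le c\,\bigl(|t-t'|^{\gamma}+|x-x'|^{\gamma'}\bigr)
\end{equation}
holds on each compact subset of $\T\times\Rd$.

\begin{framed}
\begin{thm}[Direct solutions; {\cite[Theorem 1.1]{A13}}]\label{main1}
Let $1\le d\le3$ and assume \eqref{lip}. Then \eqref{sie} has a pathwise unique
strong solution $U$ on $\Rp\times\Rd$. It is $L^p(\Omega)$-bounded on
$\T\times\Rd$ for every $p\ge2$, and almost surely
\[U\in\Hol.\]
\end{thm}
\end{framed}

The work in Theorem \ref{main1} lies in estimating $\K$ and its increments in
$L^2$. Allouba expands the squares, which leads to double integrals over two
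independent clocks. The shortest later route we know is that of Mijena and
Nane \cite{MN}, whose time-fractional equations include \eqref{sie}. They
identify the Fourier transform of the kernel as a Mittag-Leffler function.
They then combine Plancherel's theorem with Simon's bounds \cite{Si} for that
function and with its monotonicity. Mittag-Leffler functions also underlie the
more general results of \cite{CHN,CH} and the kernel bounds used recently in
\cite{LHY}.

We neither expand a square nor transform $\K$. In the integrand of
\eqref{kernel} the variables are separated: a spatial increment acts only on
$q_r$, and a temporal increment acts only on $f_t$. So we move the $L^2$ norm
inside the integral. What remains is to integrate a power $r^{-\theta}$ against
$f_t$ or $|\partial_tf_t|$, and this is possible exactly when $\theta<1$. The
restriction $d\le3$ and the H\"older exponents are read off from that
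integral.

The individual devices have precedents. Averaging semigroup bounds over the
clock is a familiar way to bound Mittag-Leffler operators; see de Carvalho-Neto
and Planas \cite{CP} and, in a stochastic setting, Zou and Wang \cite{ZW}. For
$d=1$, the bound \eqref{ptime} below appears in \cite[Section 2]{LHY}, by the
Fourier route. Our fixed point argument is the standard one, with the weighted
norms and the stochastic Young inequality of \cite{FK,CK} that are also used in
\cite{MN}. The contribution here is the direct derivation of all the kernel
estimates, on $\Rd$ and on lattices at once, and the short proof of both
theorems that results.

\subsection{Lattice SIEs and their limit solutions}
For $\delta>0$ let $X$ be instead the continuous-time random walk on
$\delta\Z^d$ that starts at the origin and has generator
$\frac12\Delta_\delta$, where
\[
\Delta_\delta g(x)=\delta^{-2}\sum_{j=1}^d
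\bigl[g(x+\delta e_j)-2g(x)+g(x-\delta e_j)\bigr].
\]
Then $X(|B_t|)$ is Allouba's Brownian-time random walk (BTRW). Fix meshes
$\delta_n\searrow0$. Let $X^n$ be the walk on $\X_n=\delta_n\Z^d$, let $u_n$ be
the corresponding function \eqref{det}, and put $D_{n,l}=\X_n\cap[-l,l]^d$ for
$l\in\N$. Attach independent standard Brownian motions $W^y$ to the points $y$
of the countable set $\bigcup_n\X_n$. Thus, as in \cite{A13}, lattices that
share a site share its Brownian motion. The \emph{truncated BTRW SIE} on
$\Rp\times\X_n$ is
\begin{equation}\label{trunc}
\begin{split}
U_{n,l}(t,x)={}&u_n(t,x)+\one_{D_{n,l}}(x)\\
&\times\sum_{y\in D_{n,l}}\int_0^t
\PP\bigl[X^n(|B_{t-s}|)=x-y\bigr]\,a(U_{n,l}(s,y))\,
\frac{dW^y(s)}{\delta_n^{d/2}}.
\end{split}
\end{equation}
Lattice fields are extended to $\Rd$ by linear interpolation in each
coordinate. Those that are continuous in time then become random elements of
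$\sC=\mathrm C(\Rp\times\Rd;\R)$, which carries the topology of locally uniform
convergence.

\begin{defn}[{\cite[Definitions 1.3 and 1.4]{A13}}]\label{limsol}
A random field $U$ is a \emph{BTRW SIE double weak-limit solution} of
\eqref{sie} if the following hold.
\begin{enumerate}
\item Some filtered probability space carries the Brownian motions $W^y$ and,
for all $n$ and $l$, an adapted, time-continuous solution $U_{n,l}$ of
\eqref{trunc}.
\item For each $n$, a subsequence of $(U_{n,l})_{l}$ converges in law in $\sC$
to a field $U_n$.
\item A subsequence of $(U_n)_n$ converges in law in $\sC$ to $U$.
\end{enumerate}
\end{defn}

\subsection{The second main theorem}
Without the Lipschitz condition, the regularity of Theorem \ref{main1} persists
for limit solutions.

\begin{framed}
\begin{thm}[Lattice-limit solutions; {\cite[Theorem 1.2]{A13}}]\label{main2}
Let $1\le d\le3$ and assume \eqref{nlip}. Then \eqref{sie} has a BTRW SIE
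double weak-limit solution $U$. It is $L^p(\Omega)$-bounded on $\T\times\Rd$
for every $p\ge2$, and almost surely
\[U\in\Hol.\]
\end{thm}
\end{framed}

\begin{rem}
As in \cite{A13}, the word ``solution'' in Theorem \ref{main2} has the meaning
of Definition \ref{limsol}. The stochastic integral equations that must be
verified are the lattice equations \eqref{trunc}.
\end{rem}

The only earlier proof of Theorem \ref{main2} that we know is the one in
\cite{A13}, which is carried over to other clocks in \cite{A13b}. It transfers
the kernel estimates from $\Rd$ to fine lattices by an asymptotic argument. It
then treats \eqref{trunc} through a family of auxiliary equations and a
martingale problem designed for them, the K-martingale problem. Our estimates
hold on every lattice from the start, and they do not involve the Lipschitz
constant of $a$. We can therefore approximate $a$ by Lipschitz functions and
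pass to the limit in Riemann sums. This is Skorokhod's compactness method
\cite{Sk}; see \cite[Appendix A]{ALP} for its use with Volterra equations, and
\cite{G} for mesh-independent estimates for the stochastic heat equation.

Section \ref{proofs} contains the proofs and uses no result of \cite{A13}.
Section \ref{concl} compares them with the earlier ones.

\section{Proof of results}\label{proofs}
We treat two settings together.
\begin{itemize}
\item \emph{Continuum.} $\X=\Rd$, $m$ is Lebesgue measure, and $X$ is Brownian
motion.
\item \emph{Lattice.} $\X=\delta\Z^d$, $m$ gives each site mass $\delta^d$, $X$
is the random walk, and $\sW(ds\times\{y\})=\delta^{d/2}\,dW^y(s)$.
\end{itemize}
In both, $\sW$ is a white noise with intensity $ds\,m(dy)$. Let $q_r$ be the
density of $X_r$ with respect to $m$, define $\K_t$ and $u$ by \eqref{kernel}
and \eqref{det}, and set $\K_t=0$ for $t\le0$. On the lattice,
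$\K_t(x)=\delta^{-d}\,\PP[X(|B_t|)=x]$ for $t>0$.

We write $\|\cdot\|$ for the norm of $L^2(m)$ and $\|\cdot\|_p$ for that of
$L^p(\Omega)$, $p\ge2$. Let $1\le d\le3$ and
\[
\eta=\frac{4-d}{8},\qquad I_d=\{\alpha\in(0,1]:d+2\alpha<4\},\qquad
\text{so that}\quad\sup I_d=\frac{4-d}{2}\wedge1.
\]
Constants $C$ may depend on $d,T,p,\alpha,A$ and $u_0$, and on nothing else.
In particular, they never depend on $\delta$.

\subsection{Density regularity estimates}
We need two standard facts about the outer process.

\begin{lem}[The heat kernel]\label{heat}
For $r>0$, $z\in\X$ and $0<\alpha\le1$,
\[
\|q_r\|\le Cr^{-d/4},\qquad
\|q_r(\cdot+z)-q_r\|\le C|z|^\alpha r^{-(d+2\alpha)/4}.
\]
\end{lem}

\begin{proof}
It suffices to take $\alpha=1$, since the two bounds together then control the
increment by $Cr^{-d/4}\min(1,|z|/\sqrt r)$, and $\min(1,v)\le v^\alpha$.

On $\Rd$, both bounds follow from $q_r(x)=r^{-d/2}q_1(x/\sqrt r)$ and
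$\|q_r(\cdot+z)-q_r\|\le|z|\,\|\nabla q_r\|$. On the lattice, for
$\xi\in[-\pi/\delta,\pi/\delta]^d$,
\[
\E e^{i\xi\cdot X_r}
=\exp\Bigl(-\frac r{\delta^2}\sum_{j=1}^d(1-\cos\delta\xi_j)\Bigr)
\le e^{-2r|\xi|^2/\pi^2}.
\]
By Parseval's identity, the two squared norms are therefore at most
\[
\int_{\Rd}e^{-4r|\xi|^2/\pi^2}d\xi=Cr^{-d/2}\quad\text{and}\quad
|z|^2\int_{\Rd}|\xi|^2e^{-4r|\xi|^2/\pi^2}d\xi=C|z|^2r^{-(d+2)/2}.\qedhere
\]
\end{proof}

The next lemma contains everything we use about the Brownian-time kernel.

\begin{lem}[The Brownian-time kernel]\label{key}
For $t,h>0$, $z\in\X$ and $\alpha\in I_d$,
\begin{gather}
\|\K_t\|\le Ct^{-d/8},\label{size}\\
\int_0^T\|\K_s(\cdot+z)-\K_s\|^2\,ds\le C|z|^{2\alpha},\qquad
\int_{\R}\|\K_{s+h}-\K_s\|^2\,ds\le Ch^{2\eta}.\label{incr}
\end{gather}
\end{lem}

\begin{proof}
We have $2t\,\partial_tf_t(r)=(r^2/t-1)f_t(r)$. So the substitution
$r\mapsto r\sqrt t$ gives
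\begin{equation}\label{clock}
\int_0^\infty r^{-\theta}\bigl(f_t(r)+t\,|\partial_tf_t(r)|\bigr)\,dr
=c_\theta\,t^{-\theta/2},\qquad c_\theta<\infty\ \text{ for }\theta<1.
\end{equation}
Apply Minkowski's inequality to \eqref{kernel}, then Lemma \ref{heat}, then
\eqref{clock} with $\theta=d/4$ or $\theta=(d+2\alpha)/4$. This gives
\begin{align}
\|\K_t\|&\le C\int_0^\infty r^{-d/4}f_t(r)\,dr\le Ct^{-d/8},\notag\\
\|\K_t(\cdot+z)-\K_t\|&\le C|z|^\alpha\int_0^\infty r^{-(d+2\alpha)/4}f_t(r)\,dr
\le C|z|^\alpha t^{-(d+2\alpha)/8},\label{pspace}\\
\|\K_{t+h}-\K_t\|&\le C\int_t^{t+h}\!\!\int_0^\infty
r^{-d/4}|\partial_sf_s(r)|\,dr\,ds\le Ch\,t^{-1-d/8}.\label{ptime}
\end{align}
The square of \eqref{pspace} is integrable over $\T$ because $d+2\alpha<4$. For
the temporal integral, use \eqref{size} when $s\le h$ and \eqref{ptime} when
$s>h$:
\[
\int_{\R}\|\K_{s+h}-\K_s\|^2\,ds
\le C\int_0^{2h}s^{-d/4}\,ds+Ch^2\int_h^\infty s^{-2-d/4}\,ds
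=Ch^{1-d/4}.\qedhere
\]
\end{proof}

\subsection{Spatio-temporal estimates}
For a field $H$ on $\T\times\X$ and $\beta\ge0$, put
\[
N_\beta(H)=\sup_{(t,x)\in\T\times\X}e^{-\beta t}\|H(t,x)\|_p .
\]
These norms are equivalent for different $\beta$. For predictable $H$ with
$N_0(H)<\infty$, put
\[
JH(t,x)=\int_0^t\!\int_{\X}\K_{t-s}(x-y)H(s,y)\,\sW(ds\times dy).
\]
We will show that solutions satisfy
\begin{equation}\label{M}\tag{M}
\|V(t,x)\|_p\le C,\qquad
\|V(t,x)-V(t',x')\|_p\le C\bigl(|t-t'|^\eta+|x-x'|^\alpha\bigr)
\end{equation}
on $\T\times\X$, for all $T>0$, $p\ge2$ and $\alpha\in I_d$.

\begin{lem}[The deterministic and random parts]\label{parts}
The function $u$ satisfies \eqref{M}. Moreover, for $\beta>0$ and
$\alpha\in I_d$,
\begin{gather}
N_\beta(JH)\le C\beta^{-\eta}N_\beta(H),\label{young}\\
\|JH(t,x)-JH(t',x')\|_p\le CN_0(H)\bigl(|t-t'|^\eta+|x-x'|^\alpha\bigr).
\label{Jincr}
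\end{gather}
\end{lem}

\begin{proof}
The function $v(r,x)=\E u_0(x+X_r)$ is bounded and Lipschitz in $x$, because
$u_0$ is. It is Lipschitz in $r$ by Dynkin's formula, because $|\Delta u_0|$
and $|\Delta_\delta u_0|$ are at most $\sum_j\sup|\partial_j^2u_0|$. Since
$u(t,x)=\E v(|B_t|,x)$, we get
\[
|u(t,x)-u(t',x')|\le C\bigl(|t-t'|^{1/2}+|x-x'|\bigr).
\]
As $u$ is bounded, the exponents may be lowered to $\eta$ and $\alpha$.

For nonrandom $g\in L^2(\T\times\X)$, the Burkholder--Davis--Gundy inequality
and Minkowski's inequality give
\[
\Bigl\|\iint gH\,d\sW\Bigr\|_p^2
\le C\Bigl\|\iint g^2H^2\,dm\,ds\Bigr\|_{p/2}
\le C\iint g(s,y)^2\,\|H(s,y)\|_p^2\,m(dy)\,ds.
\]
Take $g(s,y)=\K_{t-s}(x-y)$. By \eqref{size}, the right side is at most
\[
Ce^{2\beta t}N_\beta(H)^2\int_0^\infty e^{-2\beta s}s^{-d/4}\,ds
=Ce^{2\beta t}N_\beta(H)^2\,\beta^{-2\eta},
\]
which is \eqref{young}. Taking $g(s,y)=\K_{t-s}(x-y)-\K_{t'-s}(x'-y)$ and using
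\eqref{incr} gives \eqref{Jincr}.
\end{proof}

We use Kolmogorov's continuity and tightness criteria in the following form
\cite[Theorems 1.4.1 and 1.4.7]{Ku}. Let $0<\gamma<\eta$ and
$0<\gamma'<\alpha$, and let $p$ be large enough in terms of $d$ and these
exponents. A field on $\T\times\Rd$ that satisfies \eqref{M} has a modification
whose paths satisfy \eqref{holder} on compact sets, with random $c$. The laws
of continuous fields that satisfy \eqref{M} with a common constant are tight
for locally uniform convergence. On a lattice, we apply the continuity
criterion in time at each site.

\subsection{Proof of the first main theorem}
A cutoff in the noise costs nothing and will be needed later.

\begin{prop}\label{fixed}
Assume \eqref{lip} and let $D\subset\X$ be a Borel set. The equation
\begin{equation}\label{cut}
V=u+J\bigl(\one_D\,a(V)\bigr)
\end{equation}
has a continuous solution on $\Rp\times\X$, and any solution is a modification
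of it. It satisfies \eqref{M} with constants that do not depend on $\delta$, on
$D$, or on the Lipschitz constant $L$ of $a$.
\end{prop}

\begin{proof}
Fix $T$ and $p$, and let $\Gamma V$ be the right side of \eqref{cut}. By
\eqref{young},
\begin{align}
N_\beta(\Gamma V-\Gamma V')&\le CL\beta^{-\eta}N_\beta(V-V'),\label{contr}\\
N_\beta(\Gamma V)&\le\sup|u_0|+CA\beta^{-\eta}\bigl(1+N_\beta(V)\bigr).
\label{apriori}
\end{align}
With $p=2$ and $\beta$ large, \eqref{contr} proves uniqueness.

For existence, take $p$ large. The predictable fields on $\T\times\X$ with
$N_\beta<\infty$, identified up to modification, form a Banach
space.\footnote{If $\sum_kN_\beta(V_k)<\infty$, then $\sum_kV_k(t,x)$ converges
almost surely and in $L^p$ at each point. The sum, set to zero where the series
diverges, is predictable.} For $V$ in this space, Lemma \ref{parts} and
Kolmogorov's criterion give $\Gamma V$ a continuous modification, which is
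adapted and hence predictable. So $\Gamma$ maps the space into itself, and by
\eqref{contr} it is a contraction for large $\beta$. By uniqueness, the fixed
points for different $p$ and $T$ agree. They define one continuous solution $V$
on $\Rp\times\X$, with $N_0(V)<\infty$ for all $p$ and $T$.

Now choose $\beta$ in \eqref{apriori} so that $CA\beta^{-\eta}=\frac12$. This
choice does not involve $L$, and it gives $N_\beta(V)\le2\sup|u_0|+1$. That is
the first bound in \eqref{M}. The second follows from Lemma \ref{parts} with
$H=\one_Da(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{fixed} with $\X=D=\Rd$. It holds for any filtration for
which $\sW$ is a white noise. Using the augmented filtration of $\sW$ shows
that the solution is strong. Two continuous solutions driven by the same noise
are modifications of each other, hence indistinguishable. The $L^p$ bounds are
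part of \eqref{M}. The H\"older regularity follows from \eqref{M} and
Kolmogorov's criterion, on letting $\gamma\uparrow\eta$ and
$\gamma'\uparrow\sup I_d$ along sequences.
\end{proof}

\subsection{Tightness and existence without the Lipschitz condition}
From now on we assume only \eqref{nlip}. The functions
\[
a_k(v)=k\int_v^{v+1/k}a\bigl((-k)\vee(w\wedge k)\bigr)\,dw,\qquad k\in\N,
\]
are Lipschitz, satisfy $|a_k(v)|\le2A(1+|v|)$, and converge to $a$ locally
uniformly. Let $V^k_{n,l}$ be the solution of \eqref{cut} with $\X=\X_n$,
$D=D_{n,l}$ and coefficient $a_k$. We drive all these solutions by one family
$W=(W^y)$.

\begin{lem}[Compactness]\label{compact}
There is a weakly compact set $\sM$ of laws on $\sC$ that contains the laws of
all the interpolated fields $V^k_{n,l}$, and whose members all satisfy
\eqref{M}.
\end{lem}

\begin{proof}
By Proposition \ref{fixed}, the lattice fields satisfy \eqref{M} with common
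constants. The interpolation of a field $V$ on $\delta\Z^d$ is
\[
\int_{[0,1]^d}V\bigl(t,[x]_\zeta\bigr)\,d\zeta,\qquad
[x]_\zeta=\delta\lfloor x/\delta+\zeta\rfloor,
\]
with integer parts taken in each coordinate. The $j$th coordinate of
$[x]_\zeta$ is nondecreasing in $x_j$ and has mean $x_j$. Hence, by Jensen's
inequality,
\[
\int_{[0,1]^d}\bigl|[x]_\zeta-[x']_\zeta\bigr|^\alpha\,d\zeta
\le\Bigl(\sum_{j=1}^d|x_j-x_j'|\Bigr)^\alpha\le\sqrt d\,|x-x'|^\alpha .
\]
So interpolation preserves \eqref{M}, with the constants multiplied by
$\sqrt d$. Let $\sM$ be the set of all laws on $\sC$ that satisfy \eqref{M}
with these constants. It is tight by Kolmogorov's criterion and closed by
Fatou's lemma, so it is compact by Prokhorov's theorem.
\end{proof}

\begin{prop}\label{weak}
Some filtered probability space carries Brownian motions $W^y$ and, for all $n$
and $l$, a continuous solution $V_{n,l}$ of \eqref{cut} with $\X=\X_n$,
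$D=D_{n,l}$ and coefficient $a$, whose interpolation has its law in $\sM$.
\end{prop}

\begin{proof}
The family $\bigl((V^k_{n,l})_{n,l},W\bigr)$ has countably many coordinates,
and each is tight in $k$. So along a subsequence it converges in law to some
$\bigl((V_{n,l})_{n,l},W\bigr)$, and each $V_{n,l}$ has its law in $\sM$. For
every $k$, the increments of $W$ after time $t$ are independent of the whole
family up to time $t$. Independence is preserved under convergence in law.
Thus the limiting $W^y$ are independent Brownian motions for the filtration
generated by the limiting family, and for its usual augmentation.

It remains to verify the equation. Fix $n$, $l$, $t>0$ and $x\in\X_n$, and drop
the indices $n,l$. For $y$ in the finite set $D$ and $0\le s<t$, put
\[
h_k^y(s)=\delta^{d/2}\,\K_{t-s}(x-y)\,a_k(V^k(s,y)),
\]
and define $h^y$ likewise from $a$ and $V$. For $j\in\N$ let
$s_j=(t/j)\lfloor js/t\rfloor$. The equation for $V^k$ and It\^o's isometry give
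\begin{equation}\label{riemann}
\begin{split}
\E\Bigl|V^k(t,x)-u(t,x)-\sum_{y\in D}&\int_0^th^y_k(s_j)\,dW^y(s)\Bigr|^2\\
&=\sum_{y\in D}\int_0^t\E\bigl|h^y_k(s)-h^y_k(s_j)\bigr|^2\,ds .
\end{split}
\end{equation}
The stochastic integrals on the left are finite Riemann sums. So each random
variable squared in \eqref{riemann} is a polynomial in finitely many values of
$V^k$, $a_k(V^k)$ and $W$. Since $a_k\to a$ locally uniformly, it converges in
law to its counterpart without $k$. Its fourth moment is bounded uniformly in
$k$ and $s$, by \eqref{M} and $\K\le\delta^{-d}$. By uniform integrability and
dominated convergence in $s$, \eqref{riemann} remains true with $k$ erased.

Now let $j\to\infty$. Each $h^y$ is continuous on $[0,t)$ and bounded in
$L^4(\Omega)$, so the right side tends to zero. By It\^o's isometry, the Riemann
sums then converge in $L^2(\Omega)$ to $\int_0^th^y\,dW^y$. Hence
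\[
V(t,x)=u(t,x)+\sum_{y\in D}\int_0^th^y(s)\,dW^y(s)\quad\text{almost surely},
\]
which is \eqref{cut}.
\end{proof}

\subsection{Completing the proof of the second main theorem}
\begin{proof}[Proof of Theorem \ref{main2}]
Take the fields of Proposition \ref{weak}. Set $U_{n,l}=V_{n,l}$ on $D_{n,l}$
and $U_{n,l}=u_n$ on $\X_n\setminus D_{n,l}$. The stochastic term of
\eqref{cut} uses only the values on $D_{n,l}$, so $U_{n,l}$ solves
\eqref{trunc}. The interpolations of $U_{n,l}$ and $V_{n,l}$ coincide on
$\Rp\times[-l+\delta_n,l-\delta_n]^d$. For fixed $n$, they therefore have the
same subsequential limits in law in $\sC$ as $l\to\infty$.

Since $\sM$ is compact, there is such a limit $U_n$, and its law lies in $\sM$.
For the same reason, a subsequence of $(U_n)$ converges in law to a field $U$
whose law lies in $\sM$. This $U$ is a double weak-limit solution. It is
continuous and satisfies \eqref{M}, which gives the $L^p$ bounds and, by
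Kolmogorov's criterion, the H\"older regularity.
\end{proof}

\section{Conclusions}\label{concl}
Both theorems rest on the integral \eqref{clock}. Its condition $\theta<1$
reads $d<4$ when applied to the size of the kernel, and $\alpha<\frac{4-d}{2}$
when applied to a spatial increment. The derivative term in the same integral
gives the temporal exponent $\frac{4-d}{8}$. The outer process enters the
kernel estimates only through Lemma \ref{heat}, which is why the lattices need
no separate treatment. In particular, the proof of Theorem \ref{main1} uses no
integral transform and no special function of fractional calculus. Table
\ref{compare} lists what has been replaced.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|l|}\hline
Step & Allouba \cite{A13} & Mijena--Nane \cite{MN} & This paper\\ \hline
Size and spatial & two-clock integrals & Plancherel and & Minkowski\\
increments of $\K$ & in polar coordinates & Mittag-Leffler bounds
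 & and \eqref{clock}\\ \hline
Temporal & densities of & Plancherel and & Minkowski\\
increments of $\K$ & two-clock processes & monotonicity
 & and \eqref{clock}\\ \hline
Lattice kernels & small-mesh asymptotics & not treated & same proof\\ \hline
Non-Lipschitz $a$ & K-martingale problem & not treated & Riemann sums\\ \hline
\end{tabular}
\smallskip
\caption{The three proofs compared}\label{compare}
\end{table}

\appendix
\section{Glossary of acronyms and notation}
\begin{itemize}
\item BTBM, BTRW: Brownian-time Brownian motion, Brownian-time random walk.
\item SIE: stochastic integral equation.
\item $q_r$, $f_t$, $\K_t$: the densities of $X_r$, $|B_t|$ and $X(|B_t|)$.
\item $\mathrm C_b^2(\Rd;\R)$: the $\mathrm C^2$ functions that are bounded
together with their first and second derivatives.
\end{itemize}

\end{document}
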